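\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{\bf Fair Division with Substitutable Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how to divide participants among teams of prescribed sizes when the value of a participant depends on who else is in the team.
Whether a balanced allocation that is envy-free up to one participant (EF1) always exists is a major open question, and the known proofs for heterogeneous non-additive valuations require the number of teams to be a prime power.
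We prove existence for every number of teams when the valuations are monotone and substitutable.
This class contains all monotone gross substitutes valuations.
For gross substitutes we go further: the teams may have arbitrary different quotas, and all participants can still be allocated so that EF1 holds with respect to the quotas.
In contrast, with submodular valuations and different quotas, no constant number of removals suffices even for two teams.
Our proofs apply Brouwer's theorem to a version of deferred acceptance in which a few participants arrive late.
\end{abstract}

\section{Introduction}

A league has sixty players to distribute among six teams, and every team must end up with ten.
The coaches disagree about the players, and none of them judges a squad by adding up individual ratings: a second goalkeeper is worth little to a team that already has a good one.
Can the league form the squads so that no coach has a serious complaint?

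The usual standard for such questions is \emph{envy-freeness up to one participant (EF1)}, which asks that any envy toward another squad disappear once a single member of that squad is ignored \citep{LMMS04,Budish11}.
If squad sizes are unrestricted, EF1 is attainable for all monotone valuations.
If valuations are additive, a round-robin draft attains EF1 together with \emph{balancedness}, meaning that the sizes differ by at most one.
\citet{IKSS24} built their theory of team allocation with two-sided preferences on this draft, and extended it to values of either sign and to teams with different quotas.

Much less is understood when sizes are prescribed and valuations are not additive.
The draft then fails to be EF1, even if each team merely values its best line-up (Example~\ref{ex:draft}).
Recent topological arguments give balanced EF1 allocations for arbitrary monotone valuations, but they rely on the symmetry among the squads \citep{CDDS26}.
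For heterogeneous valuations they need the number of teams to be a prime power, so they do not cover our league of six.
When the teams have different quotas, the symmetry is absent altogether.

Two-sided matching has long dealt with non-additive preferences through the assumption of \emph{substitutability}: a participant whom a team would select from a large pool is still selected from a smaller one \citep{KC82,HM05}.
This assumption guarantees that stable matchings exist.
Does it also guarantee fairness among teams of prescribed sizes?

\subsection{Our Results}

We answer this question affirmatively for every number of teams.
Section~\ref{sec:prelim} defines our two classes of valuations.
\emph{Gross substitutes} valuations include assignment valuations, where a squad is worth its best matching of participants to positions, as well as all weighted matroid rank functions.
\emph{Substitutable} valuations form a larger, ordinal class.

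In Section~\ref{sec:DA}, we develop our main tool.
We give each team a numerical priority, derive the participants' preferences from these priorities, and run deferred acceptance.
The outcome jumps when two priorities cross, and one jump can affect many participants.
We make the outcome continuous by letting a participant arrive late if she is nearly indifferent between two teams.
Among $n$ teams, at most $n-1$ participants are ever late, so one spare seat per team is enough to accommodate them.
EF1 allows exactly this much slack.

In Section~\ref{sec:balanced}, we prove that a balanced EF1 allocation exists for any number of teams with substitutable valuations, whether all participants have nonnegative value or all have nonpositive value.
If the number of participants is a multiple of the number of teams, the values may have arbitrary signs and we obtain EF[1,1].

In Section~\ref{sec:quota}, we allow different quotas.
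We first show that with submodular valuations, no fixed number of removals is enough, even for two teams.
We then prove that with gross substitutes valuations, one removal is enough for any number of teams and any quotas.

Table~\ref{tab:summary} gives an overview.
We do not settle the balanced problem for arbitrary monotone valuations, and our proofs do not yield polynomial-time algorithms.
The participants' preferences in our proofs are auxiliary, so all of our guarantees concern the teams.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Valuations} & \textbf{Balanced + EF1} & \textbf{Quotas + feasible EF1}\\ \hline\hline
additive & Yes (round-robin) & Yes (capped round-robin)\\ \hline
gross substitutes & Yes (Cor.~\ref{cor:balanced}) & Yes (Thm.~\ref{thm:quota})\\ \hline
substitutable & Yes (Thm.~\ref{thm:balanced}) & open\\ \hline
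submodular & known if $n$ is a prime power & No (Prop.~\ref{prop:submodular})\\ \hline
\end{tabular}
\caption{Guaranteed existence for $n$ teams and nonnegative-value participants.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

For additive valuations of arbitrary sign, \citet{IKSS24} computed balanced allocations that are swap stable and EF[1,1], a notion due to \citet{SHS23}.
For additive nonnegative valuations, \citet{CSV26} combined balanced EF1 with efficiency.
Beyond additivity, balanced EF1 was established for two teams by \citet{KSV20} and for three by \citet{Dupre26}.
\citet{DI26} obtained a weaker guarantee for prime powers, and \citet{BELS25} obtained a $1/2$-approximation of EF1 for any number of teams with subadditive valuations.

The closest work is that of \citet{CDDS26}.
They proved that balanced EF[1,1] allocations exist for arbitrary valuations if the number of teams is a prime power or the valuations are identical, and left the remaining case open.\footnote{Their paper links to an addendum announcing stronger results, which we have not seen. Our comparisons are with the paper itself.}
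Like them, we use lotteries over squads that are one participant short and are drawn from disjoint pools, and we round these lotteries along a path of exchanges.
They find their lotteries by equivariant topology, whereas we find ours through deferred acceptance.
To our knowledge, existence was previously open even for six teams with assignment valuations.

For different capacities, envy is commonly measured against the subsets that the envious team could accommodate \citep{WLG21,DFS23}.
\citet{DFS23} showed that capped round-robin handles different quotas under additive valuations, and \citet{IKSS24} proved a stronger guarantee in the same setting.
We use the notion of \citet{WLG21}.

Our construction draws on several classical ideas.
Deferred acceptance is due to \citet{GS62}, and its versions with salaries and contracts to \citet{KC82} and \citet{HM05}.
The chain of rejections caused by a newcomer resembles the vacancy chains of \citet{BRR97}.
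In Section~\ref{sec:quota} we adjust welfare weights until budgets are met, following \citet{Negishi60}, and we deduce EF1 from nearly equal spending, as do \citet{Budish11} and \citet{BKV18}.

\section{Preliminaries}
\label{sec:prelim}

Let $T=\{1,\dots,n\}$ be the set of teams, where $n\ge2$, and let $P$ be a set of $m$ participants.
Team $i$ has a valuation $v_i\colon 2^P\to\mathbb{R}$.
We write $S+p$ for $S\cup\{p\}$ and $S-p$ for $S\setminus\{p\}$.
We speak of \emph{nonnegative-value participants} if every $v_i$ is nondecreasing under inclusion, and of \emph{nonpositive-value participants} if every $v_i$ is nonincreasing.
An \emph{allocation} $A=(A_1,\dots,A_n)$ is an ordered partition of $P$; in particular, every participant is allocated.
It is \emph{balanced} if the sizes of its parts differ by at most one.

\begin{definition}
Let $v_i^+(S)$ and $v_i^-(S)$ be the maximum and the minimum of $v_i(S\setminus Y)$ over $Y\subseteq S$ with $|Y|\le1$.
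An allocation $A$ is \emph{EF[1,1]} if $v_i^+(A_i)\ge v_i^-(A_j)$ for all $i,j\in T$.
\end{definition}

For nonnegative-value participants we have $v_i^+=v_i$, and for nonpositive-value participants we have $v_i^-=v_i$.
In both cases only one removal is used, and EF[1,1] is the same as \emph{EF1}.

\begin{definition}
\label{def:subst}
A valuation $v$ is \emph{substitutable} if, for each $X\subseteq P$ and each integer $k\ge0$, one can select a set $C(X,k)$ that maximizes $v$ among the subsets of $X$ of size $\min\{|X|,k\}$, in such a way that
\[
p\in C(X,k),\quad p\in Y\subseteq X,\quad k\le k'
\qquad\Longrightarrow\qquad p\in C(Y,k').
\]
\end{definition}

In words, a participant who makes the best squad keeps her place if competitors leave or seats are added.
Choice rules of this kind are studied in market design; see \citet{DDY21} for the case of a fixed capacity.
The property is preserved when $v$ is composed with a nondecreasing function.

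The gross substitutes condition of \citet{KC82} is equivalent to M$^\natural$-concavity \citep{FY03}.
We use it in the following form, which spells out the definition of \citet{MS99} for set functions.

\begin{definition}
A valuation $v$ is \emph{gross substitutes} if the following hold for all $S,S'\subseteq P$.
\begin{itemize}
\item[(E1)] If $|S|>|S'|$, then some $p\in S\setminus S'$ satisfies
\begin{equation}\label{eq:transfer}
v(S)+v(S')\le v(S-p)+v(S'+p).
\end{equation}
\item[(E2)] For every $p\in S\setminus S'$, either $|S|>|S'|$ and \eqref{eq:transfer} holds, or some $p'\in S'\setminus S$ satisfies
\begin{equation}\label{eq:swap}
v(S)+v(S')\le v(S-p+p')+v(S'+p-p').
\end{equation}
\end{itemize}
\end{definition}

This class is closed under positive scaling, under adding an additive function, and under adding participants whose marginal value is always zero.

\begin{proposition}
\label{prop:GS}
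Every gross substitutes valuation is substitutable.
\end{proposition}

\begin{proof}
Add a small generic additive function to $v$, so that all sets have distinct values and all strict comparisons are preserved.
Let $C(X,k)$ be the unique maximizer for the perturbed valuation.
Suppose that $p\in S=C(X,k)$, $p\in Y\subseteq X$, and $k\le k'$, but $p\notin S'=C(Y,k')$.
Then $S'\ne Y$, so $|S'|=k'\ge|S|$.
By (E2), inequality \eqref{eq:swap} holds for some $p'\in S'\setminus S$.
Since $S-p+p'\subseteq X$ and $S'+p-p'\subseteq Y$, this contradicts the unique optimality of $S$ and $S'$.
\end{proof}

\section{Deferred Acceptance}
\label{sec:DA}

This section constructs a continuous family of lotteries that underlies both of our theorems.
Consider a finite set of \emph{proposers} that includes $P$, and a set of $N$ \emph{offers}, each from one proposer to one team.
From any set $X$ of offers addressed to it, team $i$ chooses a subset $C_i(X)$.
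We assume that the following hold whenever $Y\subseteq X$:
\begin{itemize}
\item[(C1)] $C_i(X)\cap Y\subseteq C_i(Y)$;
\item[(C2)] $|C_i(Y)|\le|C_i(X)|$.
\end{itemize}
Algorithm~\ref{alg:DA} runs deferred acceptance in continuous time.
By (C1), a rejected offer is never chosen again.

\begin{algorithm}[t]
\caption{Deferred acceptance with late arrivals}
\label{alg:DA}
\KwIn{For each proposer $p$, an ordered list of her offers and a start time $s_p\in[0,N+1]$}
At time $s_p$, proposer $p$ makes the first offer on her list\;
At every time $t$, let $X_i(t)$ be the set of offers made to team $i$ up to and including time $t$. The team \emph{holds} $C_i(X_i(t))$ and \emph{rejects} the other offers in $X_i(t)$\;
If an offer of $p$ is first rejected at time $t$ and is not her last, then $p$ is \emph{in transit} during $[t,t+1)$ and makes her next offer at time $t+1$. If it is her last, then $p$ is \emph{exhausted} from time $t$ on\;
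\end{algorithm}

We observe the process during the \emph{window} $W=[N,N+1)$.
Let $\mu_i$ be the distribution of $C_i(X_i(t))$ for a uniformly random $t\in W$.
An offer is \emph{alive} if it is made before time $N+1$ and is not rejected before time $N$.
Every offer held during $W$ is alive.

\begin{lemma}
\label{lem:alive}
If an offer is alive, then all earlier offers on the same list were rejected before time $N$.
In particular, each proposer has at most one alive offer.
\end{lemma}

\begin{proof}
Each earlier offer was rejected at least one unit of time before the alive offer was made.
\end{proof}

\begin{lemma}
\label{lem:transit}
At time $N$, the number of proposers in transit is at most the number of proposers $p$ with $0<s_p\le N$.
\end{lemma}

\begin{proof}
Let the first offer of each proposer carry a new token.
If $a$ offers reach a team at some time, then by (C1) and (C2), the team newly rejects at most $a$ offers at that time.
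We may therefore give each proposer who now goes into transit a different one of the $a$ arriving tokens, to be carried by her next offer.
The remaining tokens are discarded.

A token created at time $0$ is carried by offers made at times $0,1,2,\dots$ until it is discarded.
As there are only $N$ offers, it is not carried after time $N-1$.
Hence, the proposers in transit at time $N$ have distinct tokens, all created during $(0,N]$.
\end{proof}

Next, we derive the lists and start times of the participants from a vector $\pi\in\mathbb{R}^n$ of team \emph{priorities}.
Fix numbers $\xi_{i,p}\in(0,1)$ for $i\in T$ and $p\in P\cup\{0\}$ that, together with $1$, are linearly independent over $\mathbb{Q}$.
Here $0$ is an extra label, used in Section~\ref{sec:balanced}.
Given $\eta>0$, a \emph{near-tie with label $p$} is a pair of distinct teams $i,j$ for which
\begin{equation}\label{eq:tie}
(\pi_i+\xi_{i,p})-(\pi_j+\xi_{j,p})
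\end{equation}
has distance less than $\eta$ from an integer.
We view it as a labeled edge on the vertex set $T$.

\begin{lemma}
\label{lem:ties}
There is an $\eta\in(0,1)$ such that the following holds for every $\pi$.
If a set of near-ties uses each label in $P$ at most once, and its edges with label $0$ have a common endpoint, then it has at most $n-1$ members.
\end{lemma}

\begin{proof}
Choose $\eta$ so that every nontrivial combination of the $\xi_{i,p}$ with coefficients in $\{-1,0,1\}$ has distance more than $n\eta$ from the integers.
A set of $n$ edges contains a cycle, possibly of length two.
Since the edges with label $0$ form a star, some label in $P$ occurs on this cycle, and it occurs exactly once.
Sum \eqref{eq:tie} around the cycle.
The priorities cancel, leaving a nontrivial combination of the above form within distance $n\eta$ of an integer, a contradiction.
\end{proof}

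Fix this $\eta$, and fix a continuous function $\varphi\colon\mathbb{R}\to[0,N+1]$ with $\varphi(d)=N+1$ for $d\le\eta/2$ and $\varphi(d)=0$ for $d\ge\eta$.
Suppose that every participant has at least one offer to every team, and that her offers to the same team have distinct integer \emph{grades}.
The offer of grade $g$ from participant $p$ to team $i$ has \emph{score} $\pi_i+\xi_{i,p}+g$.
Participant $p$ lists her offers by decreasing score, breaking ties arbitrarily.
She starts at time $\varphi(d_p)$, where $d_p$ is the smallest absolute difference between the scores of two of her offers.
Since $\eta<1$, a participant $p$ with a positive start time gives rise to a near-tie with label $p$.
Any proposers outside $P$ will have fixed lists and start times that depend continuously on $\pi$.

\begin{lemma}
\label{lem:continuous}
Each distribution $\mu_i$ depends continuously on $\pi$.
\end{lemma}

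\begin{proof}
The list of a proposer who starts at time $N+1$ has no effect on $\mu_i$.
In a small neighborhood of any given $\pi$, a participant with $d_p=0$ at $\pi$ always starts at time $N+1$, and the list of every other participant is constant.
As the start times are continuous in $\pi$, it suffices to prove continuity in the start times for fixed lists.

Consider two runs whose start times differ by at most $\delta$.
We claim that an offer made at time $t$ in either run is made by time $t+\delta$ in the other, and argue by induction in chronological order.
The claim holds for first offers.
Any other offer made at time $t$ follows the rejection of an offer $o$ from some set $X_j(t-1)$.
By induction, team $j$ has received all of $X_j(t-1)$ by time $t-1+\delta$ in the other run.
By (C1), it has then rejected $o$, which proves the claim.

Thus, the same offers are made in both runs, at times that differ by at most $\delta$.
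The sets $X_i(t)$ therefore agree outside a set of times of measure at most $N\delta$.
\end{proof}

\section{Balancedness}
\label{sec:balanced}

In this section, we seek balanced allocations.
The obvious attempt is a draft in which each team in turn takes a participant of largest marginal value.
This fails for simple assignment valuations.

\begin{example}
\label{ex:draft}
There are two teams and four positions, and position $k$ can be played only by $p_k$ and $p'_k$.
Team $i$ rates $(p_k,p'_k)$ as $(6,5)$ if $k\equiv i\pmod 2$, and as $(5,1)$ otherwise.
A squad is worth the sum, over the positions it covers, of the best rating in that position.
The draft gives $\{p_1,p_3,p'_2,p'_4\}$ to team $1$ and the rest to team $2$.
Each team values its own squad at $14$, and values the other squad at $15$ after any single removal.
\end{example}

A fair balanced allocation nevertheless always exists for such valuations.

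\begin{theorem}
\label{thm:balanced}
Consider any number of teams with substitutable valuations.
A balanced EF[1,1] allocation exists in each of the following cases:
\begin{itemize}
\item[(i)] the participants have nonnegative value;
\item[(ii)] the participants have nonpositive value;
\item[(iii)] $n$ divides $m$.
\end{itemize}
\end{theorem}

Together with Proposition~\ref{prop:GS}, this yields the following.

\begin{corollary}
\label{cor:balanced}
For any number of teams with gross substitutes valuations, a balanced EF1 allocation exists if the participants all have nonnegative value or all have nonpositive value.
\end{corollary}

In the proof, each team assembles a lottery over squads through Algorithm~\ref{alg:DA}.
We choose the priorities so that these lotteries can be rounded and then handed out without envy beyond one participant.
A team need not receive the squad that it assembled.

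If $m\le n$, any balanced allocation is EF[1,1].
We therefore write $m=nq+r$ with $q\ge1$ and $1\le r\le n$; in case (iii), $r=n$.
A balanced allocation has $r$ parts of size $q+1$ and $n-r$ parts of size $q$.

Every participant has one offer to each team, of grade $0$, so we identify the offers to a team with their proposers.
For each team $i$, we add a proposer $b_i$, its \emph{blocker}, whose only offer is to team $i$.
Using the rule $C_i(\cdot,\cdot)$ that Definition~\ref{def:subst} provides for $v_i$, set
\[
C_i(X)=
\begin{cases}
C_i(X,q) & \text{if } b_i\notin X,\\
C_i(X-b_i,\,q-1)+b_i & \text{if } b_i\in X.
\end{cases}
\]
Condition (C1) follows from Definition~\ref{def:subst}, and (C2) holds because $|C_i(X)|=\min\{|X|,q\}$.

Let $\rho_i=\pi_i+\xi_{i,0}$ in cases (i) and (iii), and $\rho_i=-(\pi_i+\xi_{i,0})$ in case (ii).
Let $\theta$ be the $r$th largest of $\rho_1,\dots,\rho_n$.
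Blocker $b_i$ starts at time $\varphi(\theta-\rho_i)$, which is continuous in $\pi$.
From now on, we delete the blocker from the outcomes of $\mu_j$, so that $\mu_j$ is a distribution over subsets of $P$.
The \emph{pool} $F_j$ is the union of the sets in $\supp\mu_j$.
By Lemma~\ref{lem:alive}, the pools are pairwise disjoint.

We prove Theorem~\ref{thm:balanced} using three lemmas.
The first shows that the late arrivals leave no seat empty.

\begin{lemma}
\label{lem:sizes}
For every $\pi$, there is a set $R$ of $r$ teams such that each set in $\supp\mu_j$ has size $q$ if $j\in R$, and size $q-1$ or $q$ if $j\notin R$.
\end{lemma}

\begin{proof}
Let $R$ consist of $r$ teams with the largest values $\rho_i$, and choose $i^*\in R$ with $\rho_{i^*}=\theta$.
The blockers of the teams in $R$ start at time $N+1$, so we may ignore them.
This leaves $m+n-r=nq+n$ proposers.

If $j\notin R$ and $b_j$ has a positive start time, then $0\le\theta-\rho_j<\eta$, so $j$ and $i^*$ form a near-tie with label $0$.
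By Lemma~\ref{lem:ties}, at most $n-1$ of the $nq+n$ proposers have a positive start time.
By Lemma~\ref{lem:transit}, at most $n-1$ of them are in transit or have yet to start at time $N$.
At most $nq$ are held, so some proposer is exhausted.
She is a participant, since blockers are never rejected, and hence every team has rejected her.
It follows that every team holds exactly $q$ offers throughout $W$.
\end{proof}

Call a set \emph{admissible for $j$} if it is contained in $F_j$ and has the same size as some set in $\supp\mu_j$.
The next lemma expresses the stability of deferred acceptance: a team of much higher priority has already turned down everyone in $F_j$.

\begin{lemma}
\label{lem:priority}
If $\pi_i\ge\pi_j+2$, then $v_i(S)\ge v_i(S')$ for every $S\in\supp\mu_i$ and every $S'$ that is admissible for $j$.
\end{lemma}

\begin{proof}
Every participant lists $i$ before $j$, so $F_j\subseteq X_i(N)$ by Lemma~\ref{lem:alive}.
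Hence, $v_i(S)\ge v_i(S'')$ for every $S''\subseteq S\cup F_j$ with $|S''|=|S|$.
In case (iii), $|S'|=|S|=q$, and we are done.

In case (i), we have $\rho_i-\rho_j>1>\eta$.
If $|S|=q-1$, then $b_i$ starts before time $N+1$, so $\theta>\rho_i$.
Then $\theta-\rho_j>\eta$, so $b_j$ starts at time $0$ and $|S'|=q-1$.
Thus $|S'|\le|S|$ always holds.
Extend $S'$ by members of $S$ to a set $S''$ of size $|S|$.
Then $v_i(S)\ge v_i(S'')\ge v_i(S')$.

In case (ii), we have $\rho_j-\rho_i>1$, and the same argument gives $|S|\le|S'|$.
Any $S''\subseteq S'$ of size $|S|$ then satisfies $v_i(S)\ge v_i(S'')\ge v_i(S')$.
\end{proof}

Call two sets $S,S'$ \emph{close} if $|S\cup S'|\le\min\{|S|,|S'|\}+1$.
This means that they are equal or differ by one exchange, addition, or deletion.
Any two sets admissible for $j$ are joined by a sequence of such sets in which consecutive sets are close: delete a member of the larger set if their sizes differ, and then exchange participants one at a time.

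\begin{lemma}
\label{lem:fixed}
There exist priorities $\pi$, a permutation $\sigma$ of $T$, and, for each $j\in T$, two close sets $S_j,S'_j$ admissible for $j$, such that $v_i(S'_{\sigma(i)})\ge v_i(S_j)$ for all $i,j\in T$.
\end{lemma}

\begin{proof}
Replacing values by their ranks preserves all comparisons, so assume that the values lie in $\{1,\dots,V\}$.
Let $L=2n$ and $\eps=1/(4L)$.
Our variables are the priorities $\pi\in[0,L]^n$ and \emph{thresholds} $u\in[0,V+2]^n$.
Define
\[
f(S)=\max_{i\in T}\big(v_i(S)-u_i\big),
\qquad
\ell_j=\sum_{S}\mu_j(S)f(S).
\]
For $S\subseteq P$, let
\[
\alpha_j(S)=\Pr_{Z\sim\mu_j}\big[\,|Z|=|S|\,\big]\cdot\prod_{p\in S}\Pr_{Z\sim\mu_j}[\,p\in Z\,].
\]
This is positive exactly when $S$ is admissible for $j$.
Writing $x_+=\max\{x,0\}$ and summing over ordered pairs of close subsets of $P$, put
\[
y_{ij}=\sum_{(S,S')}\alpha_j(S)\,\alpha_j(S')\,
\big(\ell_j+\eps-f(S)\big)_+\,\big(v_i(S')-u_i-\ell_j+\eps\big)_+ .
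\]
Thus, $y_{ij}>0$ if and only if there are close sets $S,S'$ admissible for $j$ with
\begin{equation}\label{eq:witness}
f(S)<\ell_j+\eps
\qquad\text{and}\qquad
v_i(S')-u_i>\ell_j-\eps.
\end{equation}
The support of $\mu_j$ contains a set with $f\le\ell_j$ and a set with $f\ge\ell_j$.
Along a sequence joining them, we find close admissible sets with $f(S)\le\ell_j\le f(S')$.
Therefore $\sum_i y_{ij}>0$, and we may define
\[
c_j=(1+\ell_j+\eps\pi_j)_+,
\qquad
a_{ij}=c_j\cdot\frac{y_{ij}}{\sum_{k\in T}y_{kj}},
\qquad
e_i=\sum_{j\in T}a_{ij}.
\]
The matrix $(a_{ij})$ has column sums $c_j$ and row sums $e_i$, and it is continuous in $(\pi,u)$ by Lemma~\ref{lem:continuous}.
Consider the map that replaces each $\pi_j$ by $\pi_j+1-c_j$ and each $u_i$ by $u_i+e_i-1$, and then projects each coordinate onto its interval.
By Brouwer's theorem, it has a fixed point $(\pi,u)$.
We show that the matrix is doubly stochastic there.

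\paragraph{Row sums}
If $a_{ij}>0$, then $c_j>0$, so $\ell_j>-5/4$.
By \eqref{eq:witness}, this implies $u_i<V+2$.
Hence, $u_i=V+2$ would give $e_i=0$, which is impossible at a fixed point.
So $u_i<V+2$ and consequently $e_i\le1$ for all $i$, which gives $\sum_jc_j\le n$.
If $u_i=0$ for some $i$, then $f\ge1$ and $c_j\ge2$ for all $j$, a contradiction.
All thresholds are thus interior, so $e_i=1$ for all $i$, and $\sum_jc_j=n$.

\paragraph{Column sums}
Suppose that not all column sums equal $1$.
Then some team has column sum below $1$ and hence priority $L$, and another has column sum above $1$ and hence priority $0$.
Two consecutive priorities in sorted order differ by at least $L/(n-1)>2$.
Let $I$ and $J$ be the sets of teams above and below this gap.
The teams in $I$ have positive priority, so their column sums are at most $1$, and one of them is strictly less.
The teams in $J$ have priority below $L$, so their column sums are at least $1$.

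The rows in $I$ have total $|I|$, while the columns in $I$ have a smaller total.
Hence, $a_{ij}>0$ for some $i\in I$ and $j\in J$.
Take $S'$ as in \eqref{eq:witness}.
By Lemma~\ref{lem:priority}, every $Z\in\supp\mu_i$ satisfies
\[
f(Z)\ge v_i(Z)-u_i\ge v_i(S')-u_i>\ell_j-\eps.
\]
So $\ell_i>\ell_j-\eps$.
Since $\pi_i\ge\pi_j+2$ and $c_j\ge1$, we obtain $\ell_i+\eps\pi_i>\ell_j+\eps\pi_j\ge0$.
This means that $c_i>1$, a contradiction.

\medskip
By the Birkhoff--von Neumann theorem, there is a permutation $\sigma$ with $a_{i\sigma(i)}>0$ for all $i$.
For $j=\sigma(i)$, let $(S_j,S'_j)$ be a pair satisfying \eqref{eq:witness}.
Since $c_j=1$, we have $\ell_j=-\eps\pi_j\in[-1/4,0]$.
Hence, for all $i,j\in T$,
\[
v_i(S_j)<u_i+\eps
\qquad\text{and}\qquad
v_i(S'_{\sigma(i)})>u_i-\tfrac14-\eps.
\]
The values are integers and $1/4+2\eps<1$, so $v_i(S'_{\sigma(i)})\ge v_i(S_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
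Take $\pi$, $\sigma$, and the sets $S_j,S'_j$ from Lemma~\ref{lem:fixed}, and take $R$ from Lemma~\ref{lem:sizes}.
Let $k_j=q+1$ for $j\in R$ and $k_j=q$ otherwise, so that $\sum_jk_j=m$.
For each $j$, we find a set $K_j\subseteq F_j$ of size at most $k_j$ such that every set $B\supseteq K_j$ of size $k_j$ satisfies
\begin{equation}\label{eq:round}
v_i^-(B)\le v_i(S_j)
\quad\text{and}\quad
v_i^+(B)\ge v_i(S'_j)
\qquad\text{for all } i\in T.
\end{equation}

If $\min\{|S_j|,|S'_j|\}=k_j-1$, let $K_j=S_j\cup S'_j$.
It has size at most $k_j$ by closeness.
Each of $S_j$ and $S'_j$ is obtained from $B$ by at most one removal, so \eqref{eq:round} holds.

Otherwise, $j\notin R$ and $|S_j|=|S'_j|=k_j$, so we are in case (i) or (ii).
The set $S_j\cap S'_j$ is obtained from either of the two sets by at most one removal.
In case (i), let $K_j=S'_j$; then $v_i^-(S'_j)\le v_i(S_j\cap S'_j)\le v_i(S_j)$.
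In case (ii), let $K_j=S_j$; then $v_i^+(S_j)\ge v_i(S_j\cap S'_j)\ge v_i(S'_j)$.
In both cases $B=K_j$, and the other inequality in \eqref{eq:round} is immediate.

The sets $K_j$ lie in disjoint pools.
Extend them arbitrarily to a partition $(B_1,\dots,B_n)$ of $P$ with $|B_j|=k_j$, and give $B_{\sigma(i)}$ to team $i$.
This allocation is balanced, and for all $i,j\in T$,
\[
v_i^+(B_{\sigma(i)})\ge v_i(S'_{\sigma(i)})\ge v_i(S_j)\ge v_i^-(B_j).\qedhere
\]
\end{proof}

\section{Quota Constraints}
\label{sec:quota}

We now give each team $i$ an integer quota $z_i\ge0$, where $\sum_iz_i\ge m$, and assume that the participants have nonnegative value.
An allocation is \emph{feasible} if $|A_i|\le z_i$ for all $i$.
When the quotas sum to $m$, they prescribe the team sizes exactly.

\begin{definition}
A feasible allocation $A$ is \emph{feasible EF$k$} if for all distinct $i,j\in T$ and every $B\subseteq A_j$ with $|B|\le z_i$, there is a set $Y\subseteq B$ with $|Y|\le k$ and $v_i(A_i)\ge v_i(B\setminus Y)$.
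\end{definition}

Two teams with monotone valuations always admit a balanced EF1 allocation \citep{KSV20}.
Once their sizes differ, no guarantee of this type survives.

\begin{proposition}
\label{prop:submodular}
For every $k\ge1$, there is an instance with two teams and nondecreasing submodular valuations that has no feasible EF$k$ allocation.
\end{proposition}

\begin{proof}
Let $P$ be the disjoint union of $U$ and $U'$, where $|U|=6k$ and $|U'|=9k$.
Let $z_1=5k$ and $z_2=10k$, so that both quotas must be filled.
Set $v_2(S)=|S\cap U|$ and
\[
v_1(S)=
\begin{cases}
2 & \text{if } |S\cap U|\ge4k,\\
1 & \text{if } |S\cap U|<4k \text{ and } |S\cap U'|\ge4k,\\
0 & \text{otherwise.}
\end{cases}
\]
Consider a feasible allocation, and let $a=|A_1\cap U|$.
\begin{itemize}
\item If $a\le k$, team $1$ has value at most $1$, while $A_2$ contains $5k$ members of $U$. These are worth $2$ to team $1$ after any $k$ removals.
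\item If $k<a<4k$, team $1$ has value $0$, while $A_2$ contains $5k$ members of $U'$. These are worth $1$ to team $1$ after any $k$ removals.
\item If $a\ge4k$, team $2$ has value at most $2k$ and values $A_1$ at $3k$ or more after any $k$ removals.
\end{itemize}

To make the valuations submodular, replace $v_i(S)$ by $1-2^{-h_i(S)}$, where $h_i(S)=(m+1)v_i(S)+|S|$.
This preserves all strict comparisons.
The function $h_i$ is integer-valued and strictly increasing, so every marginal value at $S$ lies in $[2^{-h_i(S)-1},2^{-h_i(S)})$.
Marginal values are therefore positive and decrease as $S$ grows.
\end{proof}

For gross substitutes valuations, a single removal always suffices.

\begin{theorem}
\label{thm:quota}
For any number of teams with gross substitutes valuations, nonnegative-value participants, and any quotas with $\sum_iz_i\ge m$, a feasible EF1 allocation exists.
\end{theorem}

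The proof of Theorem~\ref{thm:balanced} does not apply, because squads of different sizes cannot be passed between teams.
Instead, each participant will ask for a fee, which she lowers after a rejection.
Priorities act as exchange rates between the teams' fees, and we choose them to equalize spending.

We begin with some normalizations.
Teams with quota $0$ can be deleted, and the theorem is trivial if at most one team remains.
We add participants of zero marginal value until $m=\sum_iz_i$; deleting them at the end preserves feasible EF1.
With $q_i=z_i-1$, we then have $m=\sum_iq_i+n$.
After shifting and scaling, we may assume that $v_i(\emptyset)=0$ and that distinct values of $v_i$ differ by at least $1$.
Let $V=\max_iv_i(P)$ and $\eps=1/(4(m+V+1))$, and fix an integer $G\ge0$ with $\eps(1+\eps)^G\ge V$.

The proposers are the participants.
Each has offers of grades $0,\dots,G$ to each team, and an offer $o$ of grade $g$ asks for the \emph{fee} $x(o)=\eps(1+\eps)^g$.
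For a set $S$ of offers, let $\overline S$ be the set of their proposers.
Fix numbers $\beta(p)\in(\eps,2\eps)$ for $p\in P$, and extend $x$ and $\beta$ additively to sets.
Let $C_i(X)$ maximize the \emph{payoff}
\[
v_i(\overline S)+\beta(\overline S)-x(S)
\]
over the sets $S\subseteq X$ of at most $q_i$ offers from distinct participants.
A maximizer uses only the cheapest available offer of each participant.
We choose $\beta$ outside finitely many hyperplanes so that the maximizer is always unique.

\begin{lemma}
\label{lem:fees}
These choice functions satisfy \textup{(C1)} and \textup{(C2)}.
Moreover, for every $\pi$ and every team $i$, we have $|C_i(X)|=q_i$ whenever $X\supseteq X_i(N)$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$, and let $D=\overline{C_i(X)}$ and $D'=\overline{C_i(Y)}$.
Every participant with an offer in $Y$ has an offer in $X$ that is at least as cheap.
We apply the exchange properties to the gross substitutes valuation $v_i+\beta$.

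If $|D'|>|D|$, then by (E1), some participant can be moved from $D'$ to $D$ without lowering the sum of the two payoffs.
Both sets still have size at most $q_i$, contradicting uniqueness.
This proves (C2).

For (C1), let $o\in C_i(X)\cap Y$ be an offer of $p$.
It is her cheapest offer in both $X$ and $Y$, so it suffices to show that $p\in D'$.
Otherwise, by (E2), we can either swap $p$ with some $p'\in D'\setminus D$, or move $p$ to the strictly smaller set $D'$, without lowering the sum of the values.
The total fee does not increase, and both sets still have size at most $q_i$.
This again contradicts uniqueness.

Finally, by Lemmas~\ref{lem:transit} and~\ref{lem:ties}, at most $n-1$ participants are in transit or have yet to start at time $N$.
At most $\sum_iq_i=m-n$ are held, so some participant $p$ is exhausted.
By (C1), none of her offers belongs to $C_i(X)$ for $X\supseteq X_i(N)$.
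If $|C_i(X)|<q_i$, adding her offer of grade $0$ would raise the payoff by at least $\beta(p)-\eps>0$, a contradiction.
\end{proof}

Let $w_i=(1+\eps)^{\pi_i}$, and define the \emph{cost} of a set $S$ of offers to team $i$ as $\omega(S)=w_ix(S)$.
The next lemma takes the place of Lemma~\ref{lem:priority}.

\begin{lemma}
\label{lem:envy}
Let $i\ne j$, let $S=C_i(X)$ for some $X\supseteq X_i(N)$, and let $Z$ be a set of at most $q_i$ alive offers to team $j$.
Then
\[
v_i(\overline S)\ge v_i(\overline Z)-3\eps m+\frac{\omega(S)-(1+\eps)^2\omega(Z)}{w_i}.
\]
\end{lemma}

\begin{proof}
For an offer $o\in Z$ of grade $g$, let $g'=\max\{0,\lceil\pi_j+g-\pi_i\rceil+1\}$.
Then
\[
\eps(1+\eps)^{g'}\le\eps+(1+\eps)^2\omega(o)/w_i.
\]
We claim that the payoff of $S$ is at least
\begin{equation}\label{eq:payoff}
v_i(\overline Z)-\eps m-(1+\eps)^2\omega(Z)/w_i.
\end{equation}
If $g'>G$ for some $o\in Z$, then \eqref{eq:payoff} is at most $v_i(\overline Z)-V\le0$, and the claim holds because the empty set has payoff $0$.
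Otherwise, the proposer of each $o\in Z$ has an offer of grade $g'$ to team $i$.
Its score exceeds $\pi_j+g+1$, and hence exceeds the score of $o$.
By Lemma~\ref{lem:alive}, these offers come from distinct participants and belong to $X_i(N)$.
Choosing them gives team $i$ a payoff of at least \eqref{eq:payoff}, which proves the claim.

The payoff of $S$ is at most $v_i(\overline S)+2\eps m-\omega(S)/w_i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
Every chosen set $S$ has nonnegative payoff, so
\begin{equation}\label{eq:feebound}
x(S)\le V+2\eps m\le V+1.
\end{equation}
Set the \emph{budget} to $b=V+2$, and choose $L>0$ with $b/(1+\eps)^L\le\eps$.
Let $E_i=\sum_S\mu_i(S)\omega(S)$, which is continuous in $\pi$ by Lemma~\ref{lem:continuous}.
Consider the map on $[0,L]^n$ that replaces each $\pi_i$ by the projection of $\pi_i+b-E_i$ onto $[0,L]$.
By Brouwer's theorem, it has a fixed point $\pi$.
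If $E_i>b$, then $\pi_i=0$ and $w_i=1$, contradicting \eqref{eq:feebound}.
So for each team $i$, either $E_i=b$, or $E_i<b$ and $\pi_i=L$.

\paragraph{The allocation}
Fix a team $j$.
Starting from $X_j(N)$, add the offers that it receives during $(N,N+1)$ one at a time in chronological order, breaking ties arbitrarily.
Apply $C_j$ to each of these sets, including $X_j(N)$.
The resulting sequence of choices includes every set in $\supp\mu_j$.
By (C1) and Lemma~\ref{lem:fees}, each choice consists of $q_j$ alive offers, and consecutive choices differ by at most one exchange.

If $E_j=b$, the sequence contains equal or adjacent choices $S_j,S'_j$ with $\omega(S_j)\le b\le\omega(S'_j)$.
If $E_j<b$, let $S_j=S'_j$ be a choice of cost at most $b$.
The sets $\overline{S_j}\cup\overline{S'_j}$ have size at most $z_j$, and they are pairwise disjoint by Lemma~\ref{lem:alive}.
Extend them arbitrarily to an allocation $A$ with $|A_j|=z_j$ for all $j$.

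\paragraph{Feasible EF1}
Let $i\ne j$ and $B\subseteq A_j$ with $|B|\le z_i$; we may assume that $B$ is nonempty.
Exactly one member of $A_j$ lies outside $\overline{S_j}$, so there is a $p\in B$ with $B-p\subseteq\overline{S_j}$.
Write $B-p=\overline Z$ with $Z\subseteq S_j$.
Then $|Z|\le q_i$ and $\omega(Z)\le b$.

Apply Lemma~\ref{lem:envy} with $S=S'_i$.
If $E_i=b$, then $\omega(S'_i)\ge\omega(Z)$.
By \eqref{eq:feebound}, the last term in the lemma is then at least
\[
\big(1-(1+\eps)^2\big)\,x(S'_i)\ge-3\eps(V+1).
\]
If $E_i<b$, then $\pi_i=L$, and this term is at least $-(1+\eps)^2b/w_i\ge-4\eps$.
In either case,
\[
v_i(\overline{S'_i})\ge v_i(B-p)-3\eps m-4\eps(V+1)>v_i(B-p)-1.
\]
Distinct values of $v_i$ differ by at least $1$, so $v_i(A_i)\ge v_i(\overline{S'_i})\ge v_i(B-p)$.
\end{proof}

\section{Conclusion}

We have shown that substitutability, the standard assumption behind stable matching, also yields fairness among teams of prescribed sizes.
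Balanced EF1 allocations exist for any number of teams with monotone substitutable valuations.
With gross substitutes valuations and nonnegative-value participants, the sizes may be arbitrary, and this guarantee does not extend to submodular valuations.

The main question that we leave open is whether balanced EF1 allocations exist for all monotone valuations and every $n$.
By Proposition~\ref{prop:submodular}, a proof would have to use the near-equality of the sizes in an essential way.
It would also be useful to find our allocations in polynomial time, to remove the divisibility assumption for values of mixed sign, and to extend Theorem~\ref{thm:quota} to all substitutable valuations.
Finally, one may ask whether the participants' true preferences can be respected at the same time, for instance through the swap stability of \citet{IKSS24}.

\end{document}
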